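# Exact inversion of density ripples in expanding low-dimensional gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the inverse problem for the density ripples that develop in a homogeneous Bose gas during free expansion. Existing analyses of near-field ripples assume Gaussian or small phase fluctuations. For a one-dimensional (1D) gas in an arbitrary state, we prove that the ripples in any window of expansion times determine the density matrix of relative pair motion. If distant regions are uncorrelated, they also determine the modulus of the first-order correlation function $g_1$. We derive a linear sum rule for $|g_1|^2$ that uses finite expansion times, has a controlled error, and extends to finite imaging resolution. At fixed precision, the expansion time it needs is optimal up to a constant. For two-dimensional (2D) gases below the Berezinskii-Kosterlitz-Thouless (BKT) transition, we evaluate the self-similar ripple spectrum exactly. Its fringe visibility decays as a power law with exponent $3\eta$, where $\eta$ is the exponent of $g_1$. Refocusing along one axis extends the sum rule to 2D gases on both sides of the transition.

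## I. Introduction

### A. Density ripples as a probe of ultracold gases

When a low-dimensional gas is released from its trap, phase fluctuations turn into density ripples. Imambekov *et al.* [1] expressed the ripple spectrum through a four-point function of the trapped gas. They evaluated it for a Gaussian phase, obtaining an explicit formula in 1D and a self-similar integral in 2D. These results underlie measurements of temperature and collective modes in 1D [2,3] and of phase fluctuations in 2D [4,5].

Such measurements are interpreted through a model of the state. Gaussian phase models do not cover strong density fluctuations, the short-distance correlations of strongly interacting gases, or vortices. Here we ask what the ripples determine without a model. As in Ref. [1], we take the gas to be homogeneous and neglect interactions after the release. We set $\hbar=m=1$ unless these constants are displayed.

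### B. Coherence from the ripple maxima: Preview

Consider first a 1D quasicondensate of density $n$ whose phase diffuses in space, so that $g_1(s)=e^{-|s|/\lambda}$. Its ripple spectrum after a time $t$ is [1,3]

$$
S(q,t)=4n^2\,\frac{\lambda q-e^{-2qt/\lambda}\left(\lambda q\cos q^2t+2\sin q^2t\right)}{q\,(4+\lambda^2q^2)},\qquad q>0. \tag{1}
$$

The maxima lie near $q^2t=(2j+1)\pi$. Fix a distance $s$, and record the $j$th maximum at the time when $qt=s$. Thus $q_j=(2j+1)\pi/s$ and $t_j=s/q_j$. Using $\sum_{j\ge0}[(2j+1)^2\pi^2+x^2]^{-1}=\tanh(x/2)/4x$, we find

$$
\frac{2}{n^2s}\sum_{j\ge0}S(q_j,t_j)=\left(1+e^{-2s/\lambda}\right)\tanh\frac{s}{\lambda}=1-|g_1(s)|^2 . \tag{2}
$$

The heights of the maxima therefore add up to the loss of coherence over the distance $s$.

We will show that this follows from Bose symmetry and does not depend on the model. For a general time-reversal-invariant state and any length $\ell>0$,

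$$
|g_1(s)|^2=g_2(s;0)-\frac{2}{n^2\ell}\sum_{j\ge0}S\!\left(q_j,\frac{ms}{\hbar q_j}\right)+\frac{E}{n^2},\qquad q_j=\frac{(2j+1)\pi}{\ell}. \tag{3}
$$

Here $g_2(s;0)$ is the density correlation function before expansion. The remainder $E$ involves only correlations between regions at least $\ell-s$ apart. The longest time needed is $ms\ell/\pi\hbar$.

### C. Relation to other work

Schemmer *et al.* [3] gave the corrected form (1) of the formula in Ref. [1], and related the spectrum to the phase variance in the linear regime $qt\ll\lambda$. Phase profiles have been reconstructed within a linearized description [6], and temperatures by networks trained on a thermal model [7].

In 2D, Singh and Mathey [8] obtained an analytical spectrum from a first-order expansion in $\eta$. Sunami *et al.* [5] fitted numerical integrals of the Gaussian expression on both sides of the BKT transition.

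Two model-independent routes to $g_1$ are known. At very long times a freely evolving gas becomes Gaussian, and $g_2\to1+|g_1|^2$ [9]. This requires $t\gg m\lambda^2/\hbar$. Alternatively, one can add matter-wave optics and further coherent operations to the detection sequence [10]. Our 1D results use ordinary expansion at near-field times.

Reconstruction from free evolution is the basis of wave-packet tomography [11]. That method uses the mean density, which is constant in our setting. For a general single-particle state it also needs a dense set of phase-space angles [12]. We show that for a pair of identical particles any interval suffices.

The symmetry of the fourth moment that we use is familiar from scintillation theory [13]. Our uniqueness proof is related in spirit to uncertainty principles for quadratic forms [14]. The 2D calculation adapts the holomorphic factorization of Ref. [15].

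### D. Structure of the paper

Section II sets up the evolution of pair correlations. Section III derives the sum rule, bounds its error, and determines how long the gas must expand. Section IV treats 2D gases, and Sec. V concludes. Three proofs are given in the appendices.

## II. Free expansion

For a translation-invariant 1D gas, define $g_1(s)=\langle\hat\psi^\dagger(s)\hat\psi(0)\rangle/n$ and

$$
M_t(X,s)=\left\langle\hat\psi^\dagger(s,t)\,\hat\psi^\dagger(X,t)\,\hat\psi(X+s,t)\,\hat\psi(0,t)\right\rangle . \tag{4}
$$

This is the pair density matrix $\varrho(x;x';t)$ of Ref. [1], with relative coordinates $x=X+s$ and $x'=X-s$. We assume throughout that $M_t$ is continuous in all variables and bounded on bounded time intervals. Boundedness only requires a bounded $g_2$, since the Cauchy-Schwarz inequality gives $|M_t|\le n^2\sup_x g_2(x;t)$.

The creation operators commute, so

$$
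M_t(X,s)=M_t(s,X),\qquad M_t(x,0)=M_t(0,x)=n^2g_2(x;t). \tag{5}
$$

By translation invariance the center of mass drops out of the free evolution. The relative motion obeys $i\partial_t\varrho=-(\partial_x^2-\partial_{x'}^2)\varrho$, which becomes

$$
\partial_tM_t=i\,\partial_X\partial_sM_t . \tag{6}
$$

Let $\tilde M_t(q,s)=\int dX\,e^{iqX}M_t(X,s)$, understood as a tempered distribution. For any reference time $t_0$, the solution of Eq. (6) is

$$
\tilde M_t(q,s)=\tilde M_{t_0}\big(q,\;s+q(t-t_0)\big). \tag{7}
$$

The ripple spectrum, with shot noise subtracted, is $S(q,t)=\tilde M_t(q,0)$ for $q\ne0$. It is denoted $\langle|\rho(q)|^2\rangle$ in Ref. [1], whose forward relation is Eq. (7) at $s=t_0=0$.

To invert this relation, introduce the local coherence $\hat B_s(x)=\hat\psi^\dagger(x+s)\hat\psi(x)$, whose mean is $ng_1(s)$. Then $M(X,s)$ is the normally ordered correlator of $\hat B_s^\dagger(X)$ and $\hat B_s(0)$. Its connected part at the reference time is

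$$
C(X,s)=M_{t_0}(X,s)-G(s),\qquad G(s)=n^2|g_1(s)|^2 . \tag{8}
$$

The function $G$ is conserved during the expansion, because the momentum distribution is. We say that the state *clusters* if $C(X,s)\to0$ as $|X|\to\infty$.

The phase of $g_1$ cannot be recovered in general, since a Galilean boost changes it without changing the ripples. In thermal equilibrium at rest, however, $g_1\ge0$ for bosons. There $G$ fixes $g_1$ and hence the momentum distribution.

## III. 1D Bose gases

### A. Sum rule for an arbitrary state

Suppose that for some $\epsilon>0$, locally uniformly in $s$,

$$
C(X,s)=O\!\left(|X|^{-1-\epsilon}\right). \tag{9}
$$

Then $\tilde C(q,s)$ is continuous. The term $G(s)$ contributes to $\tilde M_{t_0}$ only at $q=0$, so Eq. (7) gives

$$
S(q,\,t_0+s/q)=\tilde C(q,s),\qquad q\neq0. \tag{10}
$$

Each Fourier component of the local coherence thus appears in the density at its own expansion time.

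Choose a length $\ell$ and set $q_j=(2j+1)\pi/\ell$ for all integers $j$. By Eq. (9), the function $\sum_k(-1)^kC(X+k\ell,s)$ is continuous in $X$. It is antiperiodic, and since $e^{iq_j\ell}=-1$, its Fourier coefficients are $\tilde C(q_j,s)/\ell$. Therefore

$$
\Phi(X,s)\equiv\frac1\ell\sum_{j\in\mathbb Z}e^{-iq_jX}S(q_j,\,t_0+s/q_j)=\sum_{k\in\mathbb Z}(-1)^kC(X+k\ell,s). \tag{11}
$$

If the series over $j$ is not absolutely convergent, it is understood through its Fejér means. The half-integer grid avoids $q=0$, which would require an infinite time.

Now set $X=0$. By Bose symmetry, Eq. (5), the $k=0$ term equals $n^2g_2(s;t_0)-G(s)$. This proves the sum rule.

*For every state satisfying Eq. (9), every $s$ and every $\ell>0$,*

$$
G(s)=n^2g_2(s;t_0)-\frac1\ell\sum_{j\in\mathbb Z}S(q_j,\,t_0+s/q_j)+E,\qquad E=\sum_{k\ne0}(-1)^kC(k\ell,s). \tag{12}
$$

We take $s>0$ from now on. Only times with $|t-t_0|\le s\ell/\pi$ enter Eq. (12). For a time-reversal-invariant state, $M_0$ is real and $S(q,-t)=S(q,t)$, so the choice $t_0=0$ gives Eq. (3). For other states one can take $t_0\ge s\ell/\pi$, which makes all times nonnegative. The remainder then refers to the state at $t_0$.

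Equation (9) implies $E=O(\ell^{-1-\epsilon})$. Two stronger forms of clustering are useful.

- We say that a state has *range $R$* if $C(X,u)=0$ for $|X|\ge|u|+R$. Then $E=0$ whenever $\ell\ge s+R$.
- If, for the separations $u$ that are needed,

$$
|C(X,u)|\le A\,e^{-(|X|-|u|)/\xi}\qquad\text{for } |X|\ge|u|, \tag{13}
$$

then summing a geometric series gives, for $\ell\ge s$,

$$
|E|\le\frac{2A\,e^{-(\ell-s)/\xi}}{1-e^{-\ell/\xi}} . \tag{14}
$$

Fourier inversion of Eq. (10) at $X=0$ gives the version without a remainder. For time-reversal-invariant states it reads

$$
|g_1(s)|^2=g_2(s;0)-\frac1{\pi n^2}\int_0^\infty dq\;S\!\left(q,\frac{ms}{\hbar q}\right), \tag{15}
$$

with the same summation convention.

Two limits provide checks. For a diffusing phase, $M_0=n^2e^{-2\min(|X|,|s|)/\lambda}$. This state has range zero, and $\ell=s$ gives Eq. (2). For an ideal Bose gas, Wick's theorem gives $C(X,s)=G(X)$, and Eq. (15) becomes $g_2=1+|g_1|^2$.

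### B. Weakly interacting 1D Bose gases

We now prove Eq. (13) at $t_0=0$ in the classical-field description of a degenerate, weakly interacting gas. This description covers the entire crossover from the ideal gas to the quasicondensate, including non-Gaussian density fluctuations.

The thermal field $\psi(x)$ is a stationary Markov process in $x$. Its transfer operator is that of a rotationally symmetric quartic oscillator in the complex $\psi$ plane, which has a discrete spectrum [16]. Let $1/\xi$ be the gap in the sector of zero angular momentum. This $\xi$ is the density correlation length.

Take $X\ge u\ge0$. The variables $B_u(0)$ and $B_u(X)$ depend on the field in $[0,u]$ and $[X,X+u]$, respectively. Let $a_1$ be the conditional mean of $B_u(0)$ given $\psi(u)$, and $a_2$ that of $B_u(X)$ given $\psi(X)$. By the Markov property, $C(X,u)$ is the covariance of $a_2^*$ and $a_1$.

Both functions are invariant under a global phase rotation, so they belong to the zero-angular-momentum sector. By Jensen's inequality, their mean squares are at most $\langle|B_u|^2\rangle=n^2g_2(u;0)$. The gap then gives

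$$
|C(X,u)|\le n^2g_2(u;0)\,e^{-(X-u)/\xi}. \tag{16}
$$

Negative arguments follow by reflection symmetry.

The error of the sum rule is thus controlled by the density correlation length. In a quasicondensate this is half the healing length, far below the coherence length $\lambda$. For $^{87}$Rb, the choice $s=6\,\mu$m and $\ell=8\,\mu$m needs expansion times up to 21 ms. With the healing length $0.37\,\mu$m of the examples in Ref. [1], the margin $\ell-s$ is about $10\xi$. In those examples the far-field scale $m\lambda^2/\hbar$ exceeds 150 ms.

### C. Strongly interacting 1D Bose gases

The hypothesis (9) also holds for the Tonks-Girardeau gas at any temperature. Let $K(x)$ be the one-body density matrix of the corresponding free fermions, so that $|K|\le n$. For $X>s$, put $\delta=\sup_{|x|\ge X-s}|K(x)|$.

Fermionization expands $\hat B_s(x)$ in a series [17]. Its term of order $a$ has coefficient $(-2)^a/a!$ and contains $a$ normally ordered densities, integrated over $[x,x+s]$. By Wick's theorem, the term of order $(a,b)$ in $M_0(X,s)$ contains a determinant of size $N=a+b+2$ with entries $K$.

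This matrix has two square diagonal blocks, one for each interval. The entries of its off-diagonal blocks are bounded by $\delta$. Discarding those blocks turns the whole series into $G(s)$.

Multiply both off-diagonal blocks by a complex number $\zeta$. The determinant is an even polynomial in $\zeta$. For $|\zeta|\le n/\delta$, Hadamard's inequality bounds it by $N^{N/2}n^N$. By the Schwarz lemma, its values at $\zeta=1$ and $\zeta=0$ differ by at most $2N^{N/2}n^N(\delta/n)^2$. Summing over $a+b=k$ gives

$$
|C(X,s)|\le2\delta^2\sum_{k\ge0}\frac{(4ns)^k(k+2)^{1+k/2}}{k!}. \tag{17}
$$

The series converges for every $s$, although it gives a crude constant. At zero temperature, $\delta\le1/[\pi(X-s)]$. At positive temperature, $K$ decays exponentially, and so does $\delta$. Equation (9) follows in both cases.

At intermediate coupling we do not prove Eq. (9). There it is the usual physical assumption that distant regions decorrelate.

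### D. Finite imaging resolution

An imaging system multiplies the spectrum by $\tilde w(q)\ge0$, where $w$ is the autocorrelation of its point-spread function. We take $w$ continuous, even, nonnegative, normalized to one, and supported in $|x|\le\sigma$. A subscript $w$ denotes convolution with $w$ in the first argument.

Inserting the measured spectrum $\tilde wS$ into Eq. (11) gives the measurable function

$$
\Phi_w(X,s)=\sum_k(-1)^kC_w(X+k\ell,s).
$$

Bose symmetry can be written as $G(s)-G(X)=C(s,X)-C(X,s)$. Convolving this identity with $w$ in both variables and setting $X=0$, we obtain

$$
G_w(s)-G_w(0)=\int du\,w(u)\,\big[\Phi_w(s,u)-\Phi_w(0,s+u)\big]+E_w . \tag{18}
$$

The remainder consists of the $k\ne0$ terms of the two series. In each such term, the moduli of the two arguments of $C$ differ by at least $|k|\ell-s-2\sigma$. Hence, under Eq. (13) and for $\ell\ge s+2\sigma$,

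$$
|E_w|\le\frac{4A\,e^{-(\ell-s-2\sigma)/\xi}}{1-e^{-\ell/\xi}} . \tag{19}
$$

Blurred images therefore yield the equally blurred coherence function, relative to its value at the origin, without deconvolution.

The reconstruction is also stable. If every value of $S$ has an error of at most $\delta S$, the right side of Eq. (18) changes by at most

$$
\frac{2\,\delta S}{\ell}\sum_j\tilde w(q_j)=2w(0)\,\delta S,
$$

where we used Poisson summation.

### E. General remarks on the expansion time

For exact data, no minimum expansion time is needed. In Appendix A we prove the following statement.

*If two states have the same $n^2g_2(x;t)$ for all $x$ and all $t$ in some open interval, they have the same $M_t$ at all times. If they cluster, they also have the same $n|g_1|$.*

The first assertion needs no decay of correlations, thermal equilibrium, or time-reversal invariance. It does need exchange symmetry. Without that symmetry, Eq. (7) shows that any perturbation of $\tilde M_{t_0}$ supported away from the measured lines $s=q(t-t_0)$ is invisible.

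For data of finite precision, the time scale of the sum rule cannot be improved. In Appendix B we prove the following bound.

*For any $s>0$ and $R\ge0$, set $\ell=s+R$ and $\tau=\hbar t/(ms\ell)$. There is a state of range $R$ with $g_2(x;0)=1$ and $|g_1(s)|^2\le1/2$ for which*

$$
|S(q,t)|\le n^2\ell\,\left(1.4\,\tau+230\,\tau^2\right)\qquad\text{for all } q\ne0,\ t\ge0. \tag{20}
$$

A pure condensate has the same initial $g_2$, but $|g_1|=1$ and $S=0$. Suppose that $S/n^2\ell$ is known only to a fixed precision. Then no analysis of the spectrum can distinguish the two states until $\tau$ exceeds a positive constant. Equation (3) is exact for both states using only $\tau\le1/\pi$. Its time requirement is therefore optimal up to a constant factor.

## IV. 2D Bose gases

### A. Exact spectrum below the BKT transition

In the superfluid phase, $g_1(r)\simeq(\lambda_{2D}/r)^\eta$ with $\eta\le1/4$, and the long-distance phase fluctuations are Gaussian. For $\sqrt t\gg\lambda_{2D}$ and $q\lambda_{2D}\ll1$, the spectrum is self-similar [1]:

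$$
S(q,t)\simeq n^2\lambda_{2D}^2\left(\frac{t}{\lambda_{2D}^2}\right)^{1-\eta}F(\eta,y),\qquad y=q^2t .
$$

After rescaling the integration variables by $y$, the definition of $F$ in Ref. [1] reads

$$
F(\eta,y)=2y^{1-\eta}\int_{-\infty}^\infty dx\,e^{iyx}\int_0^\infty dv\left[\left|1-(x+iv)^{-2}\right|^{\eta}-1\right]. \tag{21}
$$

This oscillatory integral was evaluated there numerically, and analytically at first order in $\eta$. In Appendix C we evaluate it exactly.

*For $0<\eta<1$ and $y>0$,*

$$
F(\eta,y)=y^{1-\eta}\left[\sin(\pi\eta)\,L_0^2-2\sin\frac{\pi\eta}{2}\,\mathrm{Re}\!\left(e^{iy}L_1^2\right)\right], \tag{22}
$$

*where, with principal branches,*

$$
L_0=\int_0^\infty dp\,e^{-yp/2}\left(1+p^{-2}\right)^{\eta/2},\qquad
L_1=\int_0^\infty dp\,e^{-yp/2}\,\frac{[p(2+ip)]^{\eta/2}}{(1+ip)^{\eta}} . \tag{23}
$$

The spectrum thus separates into a smooth background and a single fringe:

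$$
F=y^{1-\eta}\sin(\pi\eta)\,L_0^2\,\big[1-V\cos(y+\phi)\big],\qquad
V=\frac{|L_1|^2}{L_0^2\cos(\pi\eta/2)},\qquad \phi=2\arg L_1 . \tag{24}
$$

By Watson's lemma, expanding the integrands in Eq. (23) at $p=0$ gives the large-$y$ behavior to any order. The leading terms are

$$
V=\frac{2^{4\eta}\,\Gamma^2(1+\eta/2)}{\Gamma^2(1-\eta)\cos(\pi\eta/2)}\;y^{-3\eta}\left[1+O(y^{-2})\right],\qquad
\phi=-\frac{3\eta(2+\eta)}{2y}+O(y^{-3}). \tag{25}
$$

The first-order spectrum of Ref. [8] has unit visibility and cannot describe this decay. At $\eta=1/4$, Eq. (25) gives $V\approx0.3$ already at the first minimum.

The visibility is independent of the density and of $\lambda_{2D}$. It is also insensitive to a slowly varying optical transfer function. Equation (24) therefore gives $\eta$ from the fringe contrast at a single expansion time.

There are three checks on Eq. (22).

1. As $\eta\to0$, both integrals tend to $2/y$. Hence $F\simeq8\pi\eta\sin^2(y/2)/y$, as found in Ref. [1].

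2. At the next order, $F(\eta,2\pi)/F(\eta,\pi)=2^{-\eta}[c\eta+O(\eta^2)]$, with

$$
c=\frac\pi4\int_0^\infty dp\,e^{-\pi p}\left[2\ln(1+p^2)-3\ln p-\tfrac12\ln(4+p^2)\right]
=\tfrac14\left[4\,\mathrm{Ci}(\pi)+\mathrm{Ci}(2\pi)+3\gamma_E+3\ln\pi-\ln2\right].
$$

   Here Ci is the cosine integral and $\gamma_E$ is Euler's constant. This gives $c\approx1.186$, in agreement with the value 1.19 quoted in Ref. [1].

3. At large $y$, the background tends to $2^{2-2\eta}\pi\,\Gamma(1-\eta)\,y^{\eta-1}/\Gamma(\eta)$. The corresponding spectrum is the Fourier transform of $n^2|g_1|^2$, as the far-field limit requires.

### B. Sum rule on both sides of the transition

Ordinary expansion in 2D probes $\tilde M(\mathbf q,\mathbf s)$ only for $\mathbf s$ parallel to $\mathbf q$. The argument of Sec. III then needs one change in the protocol.

During the flight, keep a harmonic potential of frequency $\pi/t$ along one in-plane axis. After the time $t$, the evolution along that axis is an exact reflection, up to a constant phase. Each row of the image then shows the free 1D evolution of a single row of the initial field.

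The four-point function along a row obeys Eqs. (5) and (6). Hence the sum rule and the uniqueness statement apply, with $S$ defined as the 1D Fourier transform of $n^2g_2$ along the row. This requires the imaging to resolve correlations across the rows. It involves no assumption about vortices or density fluctuations beyond the clustering condition (9).

Below the transition, the Gaussian long-distance theory lets us estimate the remainder. It gives $C(X,s)=G(s)[(1-s^2/X^2)^\eta-1]$ for $|X|>s$. The series for $E$ alternates with decreasing terms, so for $\ell>s$,

$$
|E|\le2G(s)\left[1-\left(1-s^2/\ell^2\right)^{\eta}\right]. \tag{26}
$$

At fixed $\ell/s$, the remainder in this regime is a constant multiple of $G(s)$. It therefore does not bias the measured exponent.

## V. Conclusions

We have inverted the relation between density ripples and the correlations of the trapped gas. In 1D, any window of expansion times determines the density matrix of relative pair motion. The sum rule (12) gives $|g_1|^2$ as a linear function of measured spectra, with no model of the state. We verified its hypothesis for the whole classical-field crossover and for impenetrable bosons. Equation (18) includes finite resolution, and Eq. (20) shows that the expansion time is optimal up to a constant.

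In 2D, Eq. (22) gives the self-similar spectrum exactly for every exponent up to the BKT value. With refocusing along one axis, the sum rule also applies where the Gaussian description fails.

All these results assume a homogeneous gas and ballistic expansion. Residual interactions during the flight can matter in 2D [18], and would have to be suppressed or treated separately.

## Appendix A: Uniqueness from a window of expansion times

Let $f_t$ be the difference between the functions $M_t$ of the two states. Shift the origin of time so that $f_t(X,0)=0$ for $|t|<\Delta$. The function $f=f_0$ is bounded, continuous and symmetric in its two arguments. We show that $f=0$.

We use the Paley-Wiener-Schwartz theorem and Bernstein's inequality in the following form [19]. A bounded function with Fourier support in $[-b,b]$ extends to an entire function. Its $k$th derivative on the real axis is bounded by $b^k$ times its supremum.

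*Step 1: band limitation.* Take smooth, compactly supported functions $\varphi(q)$ on $q\ne0$ and $h(t)$ on $|t|<\Delta$. Pair Eq. (7) with $\varphi(q)h(t)$ times an approximate delta function of $s$. Since $f_t$ is bounded and continuous, we may pass to the limit and obtain

$$
\int dq\,ds\;\tilde f(q,s)\,\frac{\varphi(q)\,h(s/q)}{|q|}=0 .
$$

The variables $(q,s/q)$ are smooth coordinates on the wedge $|s|<\Delta|q|$. These test functions therefore span a dense set there, and $\tilde f$ vanishes in the wedge. Moreover, $\int dq\,\tilde f(q,s)\varphi(q)$ is continuous in $s$. Hence, for every $s$,

$$
\operatorname{supp}\tilde f(\cdot,s)\subset\big[-|s|/\Delta,\;|s|/\Delta\big]. \tag{A1}
$$

*Step 2: use of the symmetry.* By Eq. (A1), $f(\cdot,s)$ is entire, and

$$
|\partial_X^kf(X,s)|\le\|f\|_\infty\,(|s|/\Delta)^k . \tag{A2}
$$

The derivative $a_k(s)=\partial_X^kf(0,s)$ is the pointwise limit, as $d\to0$, of the difference quotients

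$$
a_k^{(d)}(s)=d^{-k}\sum_{l=0}^k(-1)^{k-l}\binom kl f(ld,s).
$$

These quotients obey the bound (A2), so they also converge as tempered distributions in $s$.

By symmetry, $f(ld,s)=f(s,ld)$. Equation (A1) then shows that $a_k^{(d)}$, as a function of $s$, has Fourier support in $[-kd/\Delta,\,kd/\Delta]$. The limit $a_k$ has Fourier support at the origin, so it equals a polynomial almost everywhere. The bound (A2) forces this polynomial to be $c_ks^k$, with $|c_k|\le\|f\|_\infty\Delta^{-k}$.

Summing the Taylor series in $X$ and using continuity, we obtain

$$
f(X,s)=H(Xs),\qquad H(u)=\sum_k\frac{c_ku^k}{k!}.
$$

*Step 3: exclusion of functions of $Xs$.* Since $H(u)=f(u,1)$, Eq. (A1) gives $H(u)=\int d\kappa\,\nu(\kappa)e^{i\kappa u}$, where $\nu$ is a distribution supported in $|\kappa|\le1/\Delta$.

Direct substitution shows that

$$
\frac1{1+\kappa t}\exp\frac{i\kappa Xs}{1+\kappa t}
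$$

solves Eq. (6). For $|t|<\Delta$ this solution is smooth in $\kappa$ near the support of $\nu$. Tempered solutions of Eq. (6) are unique, by Eq. (7), so

$$
0=f_t(X,0)=\int d\kappa\,\frac{\nu(\kappa)}{1+\kappa t}=\sum_k(it)^kc_k .
$$

All $c_k$ vanish. Thus $f=0$, and Eq. (7) gives $f_t=0$ at all times. For clustering states, $G(s)$ is the limit of $M(X,s)$ as $X\to\infty$, so it is determined as well. ∎

## Appendix B: Lower bound on the expansion time

We use mixtures of coherent states with fields $\sqrt n\,e^{i\theta(x)}$, for which $g_2(x;0)=1$. By symmetry it suffices to consider $q>0$.

*Case $R\le s$.* Take the diffusing phase of Sec. I B with $\alpha\equiv2/\lambda=(\ln2)/s$. This state has range zero and $|g_1(s)|^2=1/2$. Integration by parts in Eq. (10) gives

$$
S(q,t)=\frac{2n^2\alpha}{q}\int_0^{qt}dX\,e^{-\alpha X}\sin qX .
$$

The integral is bounded by $q^3t^2/2$, since $|\sin qX|\le qX$. It is also bounded by $2/q$, by the second mean value theorem. It is therefore bounded by the geometric mean $qt$ of these two quantities. Thus $|S|\le2n^2\alpha t\le1.4\,n^2\ell\tau$.

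*Case $R>s$.* Let $\theta'$ be a centered stationary Gaussian process with covariance $(4/s^2)\,k(x/R)$. Here $k$ is the autocorrelation of the function equal to $\sqrt2\cos\pi x$ on $|x|\le1/2$ and zero elsewhere. It satisfies

$$
0\le k\le1,\qquad k(x)=0\ \text{ for }|x|\ge1,\qquad 1-k(x)\le\pi^2x^2/2 .
$$

The state has range $R$, and

$$
-\ln|g_1(s)|^2=\frac4{s^2}\int_0^s\!\!\int_0^sdx\,dx'\,k\!\left(\frac{x-x'}R\right)\ge4\left(1-\frac{\pi^2}{12}\right)>\ln2 .
$$

The local coherence obeys $\partial_xB_u=-i[\theta'(x+u)-\theta'(x)]B_u$. The Cauchy-Schwarz inequality then gives

$$
|\partial_X^2C(X,u)|\le\langle|\partial_xB_u|^2\rangle\le\frac{4n^2}{s^2}\min\!\left(\frac{\pi^2u^2}{R^2},\,2\right).
$$

Set $u=qt$ and integrate by parts twice in Eq. (10), over the interval $|X|\le u+R$. This yields

$$
|S|\le\frac{8n^2t^2}{s^2}\,(u+R)\min\!\left(\frac{\pi^2}{R^2},\frac2{u^2}\right)\le\frac{8(\pi^2+\sqrt2\,\pi)\,n^2t^2}{s^2R}\le230\,n^2\ell\tau^2 .
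$$

The middle expression is largest at $u=\sqrt2R/\pi$, and the last step uses $\ell<2R$. Together the two cases prove Eq. (20). ∎

## Appendix C: Evaluation of the 2D scaling function

Write $z=x+iv$ and $k=y/2$. Let $\chi(z)=(1-z^{-2})^{\eta/2}$ be the branch analytic outside $[-1,1]$ with $\chi(\infty)=1$. Then $F=y^{1-\eta}I$, where

$$
I=2\lim_{\Lambda\to\infty}\int_{-\Lambda}^{\Lambda}dx\int_0^\infty dv\;e^{2ikx}\left(|\chi(z)|^2-1\right).
$$

In the upper half plane, define

$$
b(z)=\int_0^\infty dp\,e^{-kp}\chi(z+ip),\qquad U(z)=-ie^{ikz}b(z),\qquad U_0(z)=-\frac{i}{k}e^{ikz}.
$$

These functions are analytic and satisfy $U'=\chi e^{ikz}$ and $U_0'=e^{ikz}$. For $\eta<1$ they extend continuously to the real axis.

The function

$$
W=\left[U\bar\chi-U_0\right]e^{ik\bar z}=-ie^{2ikx}\left[b\,\bar\chi-1/k\right]
$$

obeys $\partial_zW=e^{2ikx}(|\chi|^2-1)$, where $\partial_z=(\partial_x-i\partial_v)/2$. At infinity, both $\chi-1$ and $b-1/k$ are $O(|z|^{-2})$, and hence so is $W$. Near the origin $W=O(|z|^{-\eta})$, which is integrable along the real axis.

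Integrate $\partial_zW$ over the half strip. The two vertical sides contribute $O(1/\Lambda)$, leaving

$$
I=i\lim_{\Lambda\to\infty}\int_{-\Lambda}^{\Lambda}dx\,W(x+i0).
$$

On the real axis $\bar\chi=\omega\chi$, with

$$
\omega=\begin{cases}1,&|x|>1,\\ e^{-i\pi\eta},&0<x<1,\\ e^{i\pi\eta},&-1<x<0.\end{cases}
$$

Therefore $W=\tfrac12[\omega\,(U^2)'-(U_0^2)']$ is a total derivative on each interval. The endpoint terms at $\pm\Lambda$ vanish in the limit, because $U^2-U_0^2=O(\Lambda^{-2})$ there. The remaining terms give

$$
I=\frac i2\left[\left(1-e^{i\pi\eta}\right)U^2(-1)+2i\sin(\pi\eta)\,U^2(0)+\left(e^{-i\pi\eta}-1\right)U^2(1)\right].
$$

From the definitions,

$$
U(0)=-iL_0,\qquad U(1)=-ie^{iy/2}e^{i\pi\eta/4}L_1,\qquad U(-1)=-\overline{U(1)} .
$$

The middle term of $I$ is thus $\sin(\pi\eta)L_0^2$. The last term is $-\sin(\pi\eta/2)\,e^{iy}L_1^2$, and the first is its complex conjugate. This proves Eq. (22). ∎
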